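\documentclass[aps,prd,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How far from unitary can the $3\times 3$ neutrino mixing matrix be
in seesaw models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical seesaw mechanism with $n$ heavy Majorana neutrinos makes the
$3\times 3$ lepton mixing matrix $V$ non-unitary. We determine the exact
range of this effect. For every $n$ and for arbitrary light and heavy masses
$m_1\le m_2\le m_3$ and $M_1\le\cdots\le M_n$, we derive necessary and
sufficient conditions on $V$ itself and on its singular values
$\cos\theta_i$. For $n=3$ and $m_1>0$, the values
$x_i=\tan^2\theta_i$, taken in decreasing order, can occur if and only if
$\prod_i x_i=\prod_k m_k/M_k$, $x_3\le m_k/M_k\le x_1$ and
$m_1/M_3\le x_2\le m_3/M_1$. If the Dirac mass matrix has norm $m_0$, then
for any $n\ge2$ the unitarity violation is at most
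$m_0^2/(M_1M_2)+m_3/M_1$, and the first term is optimal. The conditions on
$V$ and the last bound are extended to Type-II seesaw models.
\end{abstract}

\maketitle

\framebox{\large\bf 1} ~ Oscillation experiments have established that the
three known neutrinos mix and that at least two of them are massive
\cite{PDG}. The seesaw mechanism \cite{SS} explains the smallness of these
masses by adding $n$ heavy right-handed Majorana neutrinos to the standard
model (SM). The matrix $V$ that couples the light neutrinos to the charged
leptons is then only a block of a larger unitary matrix. Tests of its
unitarity are therefore tests of the heavy sector, and one would like to know
which outcomes the seesaw mechanism permits.

Xing and Zhou \cite{XZ} showed that $V$ cannot be exactly unitary in this
framework. They estimated the violation as ${\cal O}(m_0^2/M_0^2)$, where
$m_0$ and $M_0$ are the Dirac and heavy Majorana mass scales, and found it
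negligible when $m_0^2/M_0$ is the light mass scale. The underlying expansion
is known to all orders \cite{GL}, and the Casas-Ibarra parametrization
\cite{CI} has an exact counterpart \cite{BF}. It is also known that
cancellations among the heavy states allow a much larger effect, and that for
$n\le3$ a complete cancellation requires a Dirac mass matrix of rank one
\cite{KS}. Global fits accordingly treat $n=2$, $n=3$ and general $n$
separately \cite{Fit}.

Several inequalities are available as well. Drewes \cite{Drewes} discussed
lower bounds on the mixing of individual heavy neutrinos at leading order.
Besnard \cite{Besnard} obtained exact bounds on the mass spectrum. Flieger and
Gluza \cite{FG} bounded the light-heavy mixing by the Davis-Kahan theorem in
the CP-conserving case, following the use of the singular values of $V$ as
measures of non-unitarity \cite{Bielas}. The closest work is that of Qamar
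\cite{Qamar}, who derived exact necessary conditions on the singular values of
the mass-weighted light-heavy mixing matrix for $n\le3$. To our knowledge, the
full set of unitarity violations compatible with a given mass spectrum has not
been determined.

The purpose of this paper is to determine that set for every $n$, with no
expansion and no assumption about CP or lepton number. We first decide which
matrices $V$ can occur [Eq.~(\ref{inter})]. We then obtain our main result,
the complete allowed region for the singular values of $V$
[Eqs.~(\ref{floor}) and (\ref{ceiling})]. Finally we replace the estimate
$m_0^2/M_0^2$ by an inequality with an optimal leading term, which also covers
the Type-II seesaw mechanism [Eq.~(\ref{dirac})].

\vspace{0.5cm}

\framebox{\large\bf 2} ~ Consider the SM with $n\ge2$ right-handed singlets,
in the basis where the charged-lepton mass matrix is diagonal. The tree-level
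neutrino mass matrix has the Takagi factorization
\begin{equation}
\begin{pmatrix} {\bf 0} & M_{\rm D}\\ M_{\rm D}^T & M_{\rm R}\end{pmatrix}
=\begin{pmatrix} V & R\\ S & U\end{pmatrix}
\begin{pmatrix} \widehat m & {\bf 0}\\ {\bf 0} & \widehat M\end{pmatrix}
\begin{pmatrix} V & R\\ S & U\end{pmatrix}^T ,
\label{takagi}
\end{equation}
where the first factor on the right is unitary,
$\widehat m={\rm diag}(m_1,m_2,m_3)$ and
$\widehat M={\rm diag}(M_1,\ldots,M_n)$. We label the physical masses by size,
$0\le m_1\le m_2\le m_3<M_1\le\cdots\le M_n$, so that both neutrino mass
orderings are covered. We set $M_j=0$ for $j\le0$, and $\|\cdot\|$ denotes the
largest singular value of a matrix. Eq.~(\ref{takagi}) implies
\begin{equation}
VV^\dagger+RR^\dagger={\bf 1}\;,\qquad
V\widehat mV^T+R\widehat MR^T={\bf 0}\;.
\label{exact}
\end{equation}
There are no further constraints on $V$ and $R$. Given a solution of
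Eq.~(\ref{exact}), one completes the three rows of $(V,R)$ to a unitary matrix
and reads off $M_{\rm D}$ and $M_{\rm R}$ from Eq.~(\ref{takagi}). The
unitarity violation is described by
\begin{equation}
\eta\equiv{\bf 1}-VV^\dagger=RR^\dagger\;.
\end{equation}
We write its eigenvalues as $\sin^2\theta_i$ with
$\pi/2\ge\theta_1\ge\theta_2\ge\theta_3\ge0$. The singular values of $V$ are
then $\cos\theta_i$.

Suppose that $V$ and all the masses are given, and put
$K=-V\widehat mV^T$. For $R$ to exist, $\eta$ must be positive semidefinite,
its rank $r$ must not exceed $n$, and its range must contain that of $K$.
Assume this, and write $\eta=FF^\dagger$ with a $3\times r$ matrix $F$. Since
$K$ is symmetric, $K=FBF^T$ for a unique symmetric $r\times r$ matrix $B$. Its
singular values $b_1\le\cdots\le b_r$ do not depend on the choice of $F$. The
solutions of $RR^\dagger=\eta$ are $R=FW$, where $W$ is an $r\times n$ matrix
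with orthonormal rows. So Eq.~(\ref{exact}) becomes
\begin{equation}
B=W\widehat MW^T\;,\qquad WW^\dagger={\bf 1}\;.
\label{compress}
\end{equation}
We shall show that such a $W$ exists if and only if
\begin{equation}
M_{k-d}\;\le\;b_k\;\le\;M_{k+d}\qquad(k=1,\ldots,r;\quad d\equiv n-r)\;.
\label{inter}
\end{equation}

These inequalities have the form of Thompson's interlacing inequalities for
general submatrices \cite{Thompson}. To see that they are necessary, we use
the standard real form of a complex symmetric matrix \cite{HJ}. By the Takagi
factorization, the quadratic form ${\rm Re}(z^TBz)$ on
${\mathbb C}^r={\mathbb R}^{2r}$ has eigenvalues $\pm b_k$. The isometry
$z\mapsto W^Tz$ identifies it with the restriction of
${\rm Re}(z^T\widehat Mz)$ to a real subspace of codimension $2d$. Let
$\lambda_1\le\cdots\le\lambda_{2n}$ be the numbers $\pm M_j$. Cauchy's
interlacing theorem gives $\lambda_{r+k}\le b_k\le\lambda_{r+k+2d}$, which is
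Eq.~(\ref{inter}).

For sufficiency we use the converse of Cauchy's theorem \cite{FanPall,HJ}. It
states that if two increasingly ordered real sequences obey
$\alpha_j\le\beta_j\le\alpha_{j+d}$ for $j=1,\ldots,r$, then
$W_0\,{\rm diag}(\alpha)W_0^T={\rm diag}(\beta)$ for some real $r\times n$
matrix $W_0$ with orthonormal rows. Take for $\alpha$ and $\beta$ the ordered
lists of the numbers $(-1)^{n-j}M_j$ and $(-1)^{r-k}b_k$. The entries $b_k$
and $M_{k+d}$ carry the same sign, and they occupy the same place when counted
from the end of the list with that sign. Moving $d$ places inwards from
$M_{k+d}$, one finds $M_{k-d}$ with this sign if $k>d$, and an entry of the
opposite sign otherwise. The hypothesis of the theorem is thus exactly
Eq.~(\ref{inter}). Multiplying by $i$ the columns of $W_0$ that belong to
negative $\alpha_j$ removes the signs from $\widehat M$. A unitary matrix
acting on the left then turns ${\rm diag}(\beta)$ into $B$, and we obtain $W$.

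We have proved the following criterion. {\it A matrix $V$ occurs in a
canonical seesaw model with the masses $m_k$ and $M_j$ if and only if
$\eta\ge0$, $r\le n$, the range of $\eta$ contains that of $K$, and
Eq.~(\ref{inter}) holds.} For $n=r=3$ it reduces to $b_k=M_k$, the known
reconstruction of the heavy masses from low-energy data \cite{BGJ,BF}. For
larger $n$ it gives all the information on the heavy masses that $V$ and
$\widehat m$ contain.

\vspace{0.5cm}

\framebox{\large\bf 3} ~ We now ask which angles $\theta_i$ are possible. In
this part and the next we assume $\theta_1<\pi/2$ and $m_2>0$, as the data
require. Following Ref.~\cite{BF}, we work with the tangents of the angles.
Put $x_i=\tan^2\theta_i$ and $X=V^{-1}R$. Then Eq.~(\ref{exact}) gives
\begin{equation}
X\widehat MX^T=-\widehat m\;,\qquad
XX^\dagger=(V^\dagger V)^{-1}-{\bf 1}\;,
\label{X}
\end{equation}
so the $x_i$ are the eigenvalues of $XX^\dagger$. Conversely, if $X$ solves
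the first equation and $V_0$ is any unitary matrix, then
$V=V_0({\bf 1}+XX^\dagger)^{-1/2}$ and $R=VX$ solve Eq.~(\ref{exact}). The
mixing angles and phases of the unitary factor $V_0$ therefore place no
restriction on the $\theta_i$.

Multiplying $X$ on the left by a unitary matrix does not change the $x_i$.
Hence it is enough that $X\widehat MX^T$ have the singular values $m_k$. For
$n\ge3$ the singular value decomposition allows us to take $X=TW$, where
$T={\rm diag}(\sqrt{x_1},\sqrt{x_2},\sqrt{x_3})$ and $W$ has orthonormal rows.
Then $X\widehat MX^T=TBT$ with $B=W\widehat MW^T$. The possible matrices $B$
are known from Eq.~(\ref{inter}), so a $3\times3$ problem remains. It is
related to the multiplicative Horn problem \cite{Klyachko}, but here $B$ must
be symmetric and the two outer factors must coincide. We solve it directly.

{\it Let all $x_i$, $b_k$ and $m_k$ be positive and ordered as above. There is
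a symmetric matrix $B$ with singular values $b_k$, such that $TBT$ has
singular values $m_k$, if and only if}
\begin{equation}
x_1x_2x_3=\frac{m_1m_2m_3}{b_1b_2b_3}\;,\qquad
x_3\le\frac{m_k}{b_k}\le x_1\quad(k=1,2,3)\;,\qquad
\frac{m_1}{b_3}\le x_2\le\frac{m_3}{b_1}\;.
\label{core}
\end{equation}

Necessity is simple. The equality is the determinant. The second condition
holds because multiplication by $T$ rescales each singular value by a factor
between $\sqrt{x_3}$ and $\sqrt{x_1}$. For the third we use a dimension count,
as in Ref.~\cite{Qamar}. Let $E$ be the span of the first two basis vectors.
There is a unit vector $y\in E$ with $By\in E$. Then
$|T^{-1}y|\le1/\sqrt{x_2}$ and $|TBy|\ge\sqrt{x_2}\,b_1$, so that
$m_3\ge x_2b_1$. The same argument for $T^{-1}$ and $B^{-1}$ gives
$m_1\le x_2b_3$.

To prove sufficiency, we look for a real matrix $B=O\beta O^T$, with $O$
orthogonal and $\beta={\rm diag}(b_1,-b_2,b_3)$, such that $TBT$ has the
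eigenvalues $m_1,-m_2,m_3$. We may assume that
\begin{equation}
m_2/b_2\ne x_i\qquad(i=1,2,3)\;.
\label{generic}
\end{equation}
Indeed, the ordered solutions of Eq.~(\ref{core}) form a convex set in the
logarithms of the nine variables. This set contains the point $x=(4,1,1/4)$,
$b=(1,2,2)$, $m=(1,1,4)$, which obeys Eq.~(\ref{generic}). Such points are
therefore dense in it, and the others follow by taking limits in the compact
group ${\rm O}(3)$.

Fix $x_i$, $b_k$ and $m_2$, and consider all $O$ for which $-m_2$ is an
eigenvalue of $TBT$. By Sylvester's law of inertia the other two eigenvalues
$\mu\le\mu'$ are positive, and the determinant gives $\mu\mu'=m_1m_3$. We must
show that $\mu=m_1$ is attained. We do so in two steps.

(a) {\it The attained values of $\mu$ form an interval.} Put
$\alpha=-m_2T^{-2}$. The matrix $TBT$ has the eigenvalue $-m_2$ precisely when
$Bw=\alpha w$ for a real unit vector $w$, that is, when
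\begin{equation}
Ou=w\;,\qquad O\beta u=\alpha w
\label{frame}
\end{equation}
for real unit vectors $u$ and $w$. Changing the signs of rows and columns of
$O$ does not alter the spectrum of $TBT$. We may thus take $u_i=\sqrt{p_i}$
and $w_i=\sqrt{q_i}$, where $(p,q)$ belongs to the compact convex set
\begin{equation}
{\cal P}:\qquad p_i,q_i\ge0\;,\quad \sum_ip_i=\sum_iq_i=1\;,\quad
\sum_ip_i\beta_{ii}^{\,l}=\sum_iq_i\alpha_{ii}^{\,l}\quad(l=1,2)\;.
\end{equation}
Conversely, at each point of ${\cal P}$ the pairs $(u,\beta u)$ and
$(w,\alpha w)$ have the same Gram matrix. It is non-singular, since otherwise
$\alpha$ and $\beta$ would share an eigenvalue, contrary to
Eq.~(\ref{generic}). So Eq.~(\ref{frame}) has exactly two orthogonal solutions
$O_\pm$, with determinants $\pm1$, and both are continuous on ${\cal P}$. Each
of them produces an interval of values of $\mu$.

The set ${\cal P}$ is bounded and is cut out of the positive orthant of
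${\mathbb R}^6$ by four linear equations. If it is not empty, it therefore has
a point at which some $p_i$ or $q_i$ vanishes. At this point, reversing the
sign of the corresponding column or row exchanges $O_+$ and $O_-$ without
changing $\mu$. The two intervals thus overlap, which proves (a).

(b) {\it There are attained values of $\mu$ on both sides of $m_1$.} With
$\mu'=m_1m_3/\mu$, the conditions $\mu\le\mu'$ and
\begin{equation}
x_3b_1\le\mu\le x_1b_1\;,\quad \mu\le x_2b_3\;,\qquad
x_3b_3\le\mu'\le x_1b_3\;,\quad \mu'\ge x_2b_1
\label{six}
\end{equation}
define a compact interval of $\mu$, which contains $m_1$ by Eq.~(\ref{core}).
At each endpoint either $\mu=\mu'$ or one of the six inequalities in
Eq.~(\ref{six}) is saturated. We construct $B$ in both cases.

If $\mu=\mu'$, Eq.~(\ref{six}) gives the interlacing
\begin{equation}
-b_2<\mu/x_1\le b_1\le\mu/x_2\le b_3\le\mu/x_3\;.
\end{equation}
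There is then a real vector $g$ such that $B=\mu T^{-2}-gg^T$ has the spectrum
of $\beta$. Explicitly, with $d_i=\mu/x_i$,
\begin{equation}
g_i^2=\frac{(d_i+b_2)(d_i-b_1)(d_i-b_3)}{\prod_{j\ne i}(d_i-d_j)}\ge0\;,
\end{equation}
and coinciding $d_i$ are reached as a limit. The matrix
$TBT=\mu{\bf 1}-Tgg^TT$ has the double eigenvalue $\mu$. Its third eigenvalue
is $-m_2$ by the determinant.

In the other case, one of $\mu,\mu'$ equals $x_ib_j$ with $j=1$ or $3$. Call
the other one $\nu$. Let $b$ be the remaining member of $\{b_1,b_3\}$, and let
$x'\ge x''$ be the two remaining $x$'s. Then $(\nu/b)(m_2/b_2)=x'x''$, and we
claim that
\begin{equation}
x''\le m_2/b_2\le x'\;.
\label{two}
\end{equation}
For $i=2$ this is part of Eq.~(\ref{core}). For $i=1$, Eq.~(\ref{six}) gives
$\nu/b\ge x_3$, whence $m_2/b_2\le x_2$. For $i=3$ it gives $\nu/b\le x_1$,
whence $m_2/b_2\ge x_2$. In these two cases the other half of Eq.~(\ref{two})
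is again part of Eq.~(\ref{core}). Now take $B$ block diagonal, with
$B_{ii}=b_j$ and with a rotated copy of ${\rm diag}(b,-b_2)$ in the
complementary $2\times2$ block. As the rotation angle runs from $0$ to
$\pi/2$, the negative eigenvalue of $TBT$ moves continuously from $-x''b_2$ to
$-x'b_2$. By Eq.~(\ref{two}) it passes through $-m_2$, and there the positive
eigenvalue of the block is $\nu$.

Both endpoints are therefore attained, and so is $\mu=m_1$ by (a). This
completes the proof of Eq.~(\ref{core}). For $n=3$ one has $b_k=M_k$, so
Eq.~(\ref{core}) is already the full allowed region of the three-singlet model
with $m_1>0$.

\vspace{0.5cm}

\framebox{\large\bf 4} ~ For general $n\ge3$ it remains to eliminate the
$b_k$. By Eq.~(\ref{inter}) with $r=3$ they range over
$M_k^-\le b_k\le M_k^+$, where
\begin{equation}
M_k^+\equiv M_{k+n-3}\;,\qquad M_k^-\equiv M_{k-n+3}\qquad(k=1,2,3)\;.
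\end{equation}
Thus the $M_k^+$ are the three largest heavy masses. The outcome is our main
result.

{\it A canonical seesaw model with $n\ge3$ singlets, masses $m_k$ and $M_j$,
and angles $\tan^2\theta_i=x_i$ exists if and only if the lower bounds}
\begin{equation}
\begin{gathered}
x_1M_k^+\ge m_k\;,\qquad x_2M_3^+\ge m_1\;,\\
x_1x_2M_k^+M_l^+\ge m_km_l\;,\qquad x_1x_3M_2^+M_3^+\ge m_1m_2\;,\\
x_1x_2x_3M_1^+M_2^+M_3^+\ge m_1m_2m_3
\end{gathered}
\label{floor}
\end{equation}
{\it and the upper bounds}
\begin{equation}
\begin{gathered}
x_3M_k^-\le m_k\;,\qquad x_2M_1^-\le m_3\;,\\
x_2x_3M_k^-M_l^-\le m_km_l\;,\qquad x_1x_3M_1^-M_2^-\le m_2m_3\;,\\
x_1x_2x_3M_1^-M_2^-M_3^-\le m_1m_2m_3
\end{gathered}
\label{ceiling}
\end{equation}
{\it hold for all $k,l\in\{1,2,3\}$ with $k\ne l$.}

To prove this, suppose first that $m_1>0$. Then $x_3>0$, both in any model and
in any solution of Eq.~(\ref{floor}). Eq.~(\ref{core}) says that
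$b_1b_2b_3=\Delta\equiv m_1m_2m_3/(x_1x_2x_3)$ and
$\underline b_k\le b_k\le\overline b_k$, where
\begin{equation}
\underline b=\left(\frac{m_1}{x_1},\,\frac{m_2}{x_1},\,
\max\Big\{\frac{m_3}{x_1},\frac{m_1}{x_2}\Big\}\right),\qquad
\overline b=\left(\min\Big\{\frac{m_1}{x_3},\frac{m_3}{x_2}\Big\},\,
\frac{m_2}{x_3},\,\frac{m_3}{x_3}\right).
\end{equation}
Here $\underline b_k\le\overline b_k$ holds automatically. The sequences
$\max\{\underline b_k,M_k^-\}$ and $\min\{\overline b_k,M_k^+\}$ are
non-decreasing in $k$, and so is every linear interpolation between them.
Hence suitable ordered $b_k$ exist if and only if
\begin{align}
\underline b_k&\le M_k^+\;, &
\prod_k\min\{\overline b_k,M_k^+\}&\ge\Delta\;,
\label{elim1}\\
\overline b_k&\ge M_k^-\;, &
\prod_k\max\{\underline b_k,M_k^-\}&\le\Delta\;.
\label{elim2}
\end{align}
The first condition in Eq.~(\ref{elim1}) is the first line of
Eq.~(\ref{floor}). In the second we go through all choices in the three
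minima. Choosing $M_k^+$ twice gives the second line of Eq.~(\ref{floor}), and
choosing it three times gives the third line. The other choices give
\begin{equation}
x_1x_2M_k^+\ge x_3m_k\;,\quad x_1M_3^+\ge m_1\;,\quad
x_1m_3M_2^+\ge m_1m_2\;,\quad x_1x_2\ge x_3^2\;,\quad x_1m_3\ge x_3m_1\;,
\end{equation}
all of which follow from the first line and the orderings. In the same way
Eq.~(\ref{elim2}) gives Eq.~(\ref{ceiling}), together with the redundant
conditions
\begin{equation}
x_2x_3M_k^-\le x_1m_k\;,\quad x_3M_1^-\le m_3\;,\quad
x_3m_1M_2^-\le m_2m_3\;,\quad x_2x_3\le x_1^2\;,\quad x_3m_1\le x_1m_3\;.
\end{equation}

Now let $m_1=0$. The inequalities remain necessary by continuity, since every
$X$ is a limit of matrices with $\det(X\widehat MX^T)\ne0$. For sufficiency it
is enough to approximate the data by allowed data with $m_1>0$. The
corresponding matrices $X$ are bounded, because $\|X\|^2=x_1$, and so they
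have a limit point. Note that Eq.~(\ref{floor}) gives $x_2>0$. We replace
$m_1$ by $\epsilon^2m_2$ with small $\epsilon>0$, and distinguish two cases.

For $n\ge4$ we keep $x_3$ if it is positive, and otherwise replace it by
$\epsilon$. The lower bounds that involve $m_1$ then hold, and the others are
unchanged. The upper bounds that involve $m_1$ are trivial because $M_1^-=0$.
The remaining ones are either unchanged or have a left-hand side of order
$\epsilon$.

For $n=3$, Eq.~(\ref{ceiling}) forces $x_3=0$. We replace this by the value
fixed by the equality in Eq.~(\ref{core}) with $b_k=M_k$. The condition
$x_3\le m_1/M_1$ then reads $x_1x_2M_2M_3\ge m_2m_3$, which is assumed. The
other conditions in Eq.~(\ref{core}) are either assumed or hold for small
$\epsilon$. This completes the proof.

The minimal model $n=2$ has $m_1=0$ and $x_3=0$, and its region is
\begin{equation}
x_1x_2=\frac{m_2m_3}{M_1M_2}\;,\qquad
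x_1\ge\max\Big\{\frac{m_2}{M_1},\frac{m_3}{M_2}\Big\}\;.
\label{n2}
\end{equation}
Necessity follows as for the first two conditions in Eq.~(\ref{core}), and
sufficiency from the $2\times2$ rotation used after Eq.~(\ref{two}). All our
constructions use real matrices with alternating signs of the masses. So for
every $n$ the whole region is reached by CP-conserving models.

Let us illustrate these results. The bounds on $x_1$, $x_1x_2$ and $x_1x_2x_3$
in Eq.~(\ref{floor}) state that the $x_i$ weakly log-majorize the ratios
$m_k/M_k^+$. This implies $\sum_if(x_i)\ge\sum_kf(m_k/M_k^+)$ for every
increasing $f$ with $f(e^t)$ convex \cite{MOA}. In particular,
\begin{equation}
\sum_i\tan^2\theta_i\ge\sum_k\frac{m_k}{M_k^+}\;,\qquad
|\det V|^2\le\prod_k\frac{M_k^+}{M_k^++m_k}\;.
\end{equation}
Equality holds when each light neutrino mixes only with the heavy neutrino of
mass $M_k^+$. This is the smallest unitarity violation that the masses allow.

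The upper bounds simplify quickly as $n$ grows. Their entire content for
$n\ge4$ is
\begin{equation}
\begin{aligned}
n=4:&\quad x_3\le\min\Big\{\frac{m_2}{M_1},\frac{m_3}{M_2}\Big\}\;,\quad
x_2x_3\le\frac{m_2m_3}{M_1M_2}\;;\\
n=5:&\quad x_3\le\frac{m_3}{M_1}\;;\\
n\ge6:&\quad\mbox{no upper bound}\;.
\end{aligned}
\label{cases}
\end{equation}
Together with Eqs.~(\ref{core}) and (\ref{n2}), this shows that the masses
alone allow exactly $\min\{3,\lfloor n/2\rfloor\}$ of the angles to be large.
The others obey $x_i\le m_3/M_1$, which is $5\times10^{-13}$ for $m_3=0.05$~eV
and $M_1=100$~GeV. For $n=4$, a sizeable second angle suppresses the third one
further. With $m_2=0.01$~eV, $m_3=0.05$~eV, $M_1=M_2=100$~GeV and
$x_2=10^{-6}$, the largest possible $x_3$ is $5\times10^{-20}$.

\vspace{0.5cm}

\framebox{\large\bf 5} ~ So far the size of the Yukawa couplings has been left
free. We now take it into account, and at the same time pass to the Type-II
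seesaw mechanism, in which the zero block of Eq.~(\ref{takagi}) is replaced by
a symmetric matrix $M_{\rm L}$. Then
\begin{equation}
V\widehat mV^T+R\widehat MR^T=M_{\rm L}\;,\qquad
V\widehat m^2V^\dagger+R\widehat M^2R^\dagger
=M_{\rm L}M_{\rm L}^\dagger+M_{\rm D}M_{\rm D}^\dagger\;.
\label{typeII}
\end{equation}
The derivation of Eq.~(\ref{inter}) used only the symmetry of $K$. The
criterion of part 2 therefore remains necessary and sufficient, with
$K=M_{\rm L}-V\widehat mV^T$.

Define $\ell=\|M_{\rm L}\|$ and
$m_0^2=\|M_{\rm L}M_{\rm L}^\dagger+M_{\rm D}M_{\rm D}^\dagger\|$, so that
$m_0=\|M_{\rm D}\|$ in the canonical case. Fix $k\in\{1,2,3\}$ and indices
$1\le i\le j\le n$ with $i+j\le2k+1$. Let $e$ be a unit vector in the span of
the eigenvectors of $\eta$ with the $k$ largest eigenvalues. Write the
components of the row vector $e^\dagger(V,R)$ as $z_a=\xi_a+{\rm i}\zeta_a$,
and let $\mu_a$ be the mass of the state $a$. Eq.~(\ref{typeII}) and unitarity
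give
\begin{equation}
\sum_a|z_a|^2=1\;,\qquad \Big|\sum_a\mu_az_a^2\Big|\le\ell\;,\qquad
\sum_a\mu_a^2|z_a|^2\le m_0^2\;.
\end{equation}
The heavy states contribute $s^2\equiv e^\dagger\eta e\ge\sin^2\theta_k$ to the
first sum. For $f(\lambda)=(\lambda+M_i)(\lambda-M_j)$ it follows that
\begin{equation}
\sum_a\left[\xi_a^2f(\mu_a)+\zeta_a^2f(-\mu_a)\right]
\le m_0^2+(M_j-M_i)\ell-M_iM_j\;.
\label{moment}
\end{equation}
We choose $e$ so that $\zeta_a=0$ for the $i-1$ lightest heavy states and
$\xi_a=0$ for the $j-1$ lightest heavy states. This is possible, because these
are at most $2k-1$ real linear conditions on a space of real dimension $2k$.
Every heavy term in Eq.~(\ref{moment}) is then non-negative. For the light
states $f(\pm\mu_a)\ge-M_iM_j-(M_j-M_i)m_3$, and their total weight is
$1-s^2$. Solving for $s^2$, we arrive at
\begin{equation}
\sin^2\theta_k\;\le\;
\frac{m_0^2+(M_j-M_i)(m_3+\ell)}{M_iM_j+(M_j-M_i)\,m_3}
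\;\le\;\frac{m_0^2}{M_iM_j}+\frac{m_3+\ell}{M_i}
\qquad(i\le j,\;\; i+j\le2k+1)\;.
\label{dirac}
\end{equation}
If $n/2<k\le n$, we may take $i=2k-n$ and impose $\xi_a=0$ for all heavy
states. Then $M_j$ can be replaced by an arbitrarily large number, and the
Yukawa couplings drop out:
\begin{equation}
\sin^2\theta_k\le\frac{m_3+\ell}{M_{2k-n}+m_3}\;.
\label{robust}
\end{equation}
The upper limits on the small angles thus survive a small $M_{\rm L}$. For
$n=3$ and $k=2$, Eq.~(\ref{robust}) is a slight sharpening of the bound
$(m_3+\ell)/M_1$ implied by Ref.~\cite{Qamar}.

The leading term of Eq.~(\ref{dirac}) cannot be improved. Let $\widehat m=0$,
$M_{\rm L}=0$, $m_0<M_1$ and $2k\le n$. For $i=1,\ldots,k$ and $j=2k+1-i$,
take as the only non-zero elements of $R$
\begin{equation}
R_{ii}=\frac{m_0}{\sqrt{M_i(M_i+M_j)}}\;,\qquad
R_{ij}=\frac{{\rm i}\,m_0}{\sqrt{M_j(M_i+M_j)}}\;,
\end{equation}
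and put $V=({\bf 1}-RR^\dagger)^{1/2}$. Then Eq.~(\ref{exact}) holds,
$\|M_{\rm D}\|=m_0$ by Eq.~(\ref{typeII}), and the non-zero eigenvalues of
$\eta$ are $m_0^2/(M_iM_{2k+1-i})$. The smallest of them is $\sin^2\theta_k$,
and it saturates Eq.~(\ref{dirac}).

In the canonical case, Eq.~(\ref{dirac}) with $k=i=1$ and $j=2$, combined with
$x_1\ge m_3/M_n$, gives
\begin{equation}
\frac{m_3}{M_n+m_3}\;\le\;\|{\bf 1}-VV^\dagger\|\;\le\;
\frac{m_0^2}{M_1M_2}+\frac{m_3}{M_1}\;.
\label{final}
\end{equation}
This is the exact form of the two conclusions of Ref.~\cite{XZ}, and it
reproduces the value ${\cal O}(10^{-24})$ found there when $m_0\sim100$~GeV
and all $M_j\sim10^{14}$~GeV. It also shows that the relevant scale $M_0$ is
the geometric mean of the two smallest heavy masses. Take $m_0=100$~GeV,
$m_3=0.05$~eV, $M_1=1$~TeV and $M_2=10^{14}$~GeV. The bound
$m_0^2/(M_1-m_3)^2$ of Ref.~\cite{FG} is then $10^{-2}$, whereas
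Eq.~(\ref{final}) gives $1.5\times10^{-13}$, whatever cancellations are
arranged.

In summary, the unitarity violation allowed by the canonical seesaw mechanism
is completely described by Eq.~(\ref{inter}) for the matrix $V$, and by
Eqs.~(\ref{floor}), (\ref{ceiling}) and (\ref{n2}) for its singular values.
For Type-II models we have obtained the complete criterion for $V$ and upper
bounds on the angles, but no closed form for their region. All these
statements concern a given mass matrix. A radiative correction to its active
block can be included in $M_{\rm L}$, but we do not claim that every allowed
point is radiatively stable. For large angles, stability calls for an
approximate lepton number symmetry \cite{KS,MPW}. The upper bounds need no
such symmetry. For heavy masses above the electroweak scale and negligible
$M_{\rm L}$, an observation of two sizeable eigenvalues of
${\bf 1}-VV^\dagger$ would require at least four singlets, and an observation
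of three would require at least six.

\end{document}
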